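\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcX}{\mathcal X}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Triple ratios and the number of embedded topologies of Artal arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-Artal arrangement of degree $b$ is the union of a smooth plane curve of degree $b$ and $k$ total inflectional tangents, no three of them concurrent. For $k=3$ these curves are known to have $\lfloor b/2\rfloor+1$ embedded topologies. We determine the order of growth in $b$ for every $k$: it is $b^{(k-1)(k-2)/2}$ for $k\le 6$ and $b^{2k-5}$ for $k\ge 7$. We also prove an asymptotic formula which is uniform for $8\le k\le b+2$, and show that the largest Zariski multiplet of such arrangements of degree $b$ has $(1+o(1))\,b!\,e^{2\sqrt b}/(4\pi(eb)^{3/2})$ members.
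\end{abstract}

\section{Introduction}

This paper is about the number of ways in which a smooth curve and its total inflectional tangents can lie in the complex projective plane $\PP^2$. Two reduced curves $C_1,C_2\subset\PP^2$ have the same \textit{embedded topology} if the pairs $(\PP^2,C_1)$ and $(\PP^2,C_2)$ are homeomorphic. They have the same \textit{combinatorics} if this holds with $\PP^2$ replaced by tubular neighborhoods. A \textit{Zariski $N$-plet} consists of $N$ curves with the same combinatorics and pairwise different embedded topologies (see \cite{act} for a survey).

A $k$-Artal arrangement of degree $b$ consists of a smooth curve of degree $b$ and $k$ total inflectional tangents, no three of them concurrent. Its combinatorics depends only on $k$ and $b$. Hence the number $Z(k,b)$ of embedded topologies of these curves is the size of the largest Zariski multiplet which they form. Our aim is to compute $Z(k,b)$ asymptotically. There are two steps:
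\begin{enumerate}
\item attaching to an arrangement a topological invariant, which is a torsion point of an algebraic torus, and
\item counting the torsion points which occur.
\end{enumerate}

Step (i) is well understood. Artal \cite{artal} found a Zariski pair with $k=b=3$, and Bannai, Guerville-Ball\'e, Shirane and Tokunaga \cite{bgst} treated all $k$ for $b=3$. Shirane \cite{shirane} introduced the connected number and proved that $Z(3,b)$ is at least the number of divisors of $b$. The exact value $Z(3,b)=\lfloor b/2\rfloor+1$ follows from his classification by splitting graphs \cite{graph}. Artal, Cogolludo and Mart\'in-Morales \cite{acm} recovered it from the linking invariant of \cite{afg,gm}, and also distinguished the complements. Our invariant is this linking invariant, written in terms of the triple ratios of flags (cf.\ \cite{fg}).

For step (ii), the existence of a curve with prescribed total inflections is governed by Carnot's theorem, as in \cite{shirane}. The resulting configuration spaces were studied by Cools and Coppens (see \cite{cc} and the references there). There are $(k-1)(k-2)/2$ conditions on $3k-8$ parameters, so the problem is overdetermined for $k\ge7$. Our main technical result bounds the dimension of the translated subtori on which it nevertheless has solutions (Theorem~\ref{thm.coset} and Corollary~\ref{cor.count}).

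As an application we prove that, for $k=3,4,5,6,7,8,9,\dots$, the order of growth of $Z(k,b)$ is
\[ b,\quad b^3,\quad b^6,\quad b^{10},\quad b^9,\quad b^{11},\quad b^{13},\quad\dots, \]
with exponent $2k-5$ from $k=7$ on. For $8\le k\le b+2$ we obtain a uniform asymptotic formula. Its main term comes from explicit arrangements indexed by permutations of the $b$th roots of unity (Propositions~\ref{prop.perm} and \ref{prop.class}). We deduce that
\[ \max_k Z(k,b)\sim\frac{b!\,e^{2\sqrt b}}{4\pi(eb)^{3/2}} \]
(see Theorem~\ref{thm.main} for the full statement). We do not determine the leading constants for $4\le k\le 7$, and for $k\ge b+3$ we prove only an exponential upper bound.

\section{Triple ratios}

This section introduces the class of a configuration of flags and states our results on the classes which occur.

Let $\mcF$ be the threefold of flags $(P,L)$, where $L\subset\PP^2$ is a line and $P\in L$. We represent a flag by a vector $P\in\CC^3$ and a linear form $\ell$ with $\ell(P)=0$. Determinants are denoted by brackets, and cross products by $\times$. A \textit{coset} in an algebraic torus is a translate of a connected subtorus. For $k\ge3$ put
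\[ T_k:=\{(r_{ij})_{i\ne j}\mid r_{ij}\in\CC^*,\ r_{ij}r_{ji}=1\}\big/\{(t_i/t_j)\mid t\in(\CC^*)^k\}. \]
This is a torus of dimension $(k-1)(k-2)/2$. The products $\tau_{ijl}:=r_{ij}r_{jl}r_{li}$ are characters of $T_k$, and the $\tau_{1ij}$ with $1<i<j$ are coordinates. We write $T_k[b]$ for the $b$-torsion subgroup, and $\mu_b$ for the group of $b$th roots of unity.

\begin{defin}
A \textit{configuration} is a tuple $\xi=(\xi_1,\dots,\xi_k)$ of flags $\xi_i=(P_i,L_i)$ such that $P_j\notin L_i$ for $i\ne j$ and no three $L_i$ are concurrent. The configurations form an open set $\mcX_k\subset\mcF^k$. The \textit{class} $\Phi_k(\xi)\in T_k$ is represented by
\[ r_{ij}=-\ell_i(P_j)/\ell_j(P_i). \]
We say that $\xi$ is \textit{spread} if every line misses at least three of the points $P_i$. (This forces $k\ge5$.)
\end{defin}

\begin{rem}\label{rem.basic}
\begin{enumerate}
\item Up to sign, $\tau_{ijl}$ is the triple ratio of $\xi_i,\xi_j,\xi_l$. Every representative of $\Phi_k(\xi)$ is obtained by rescaling the vectors $P_i$.
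\item We have
\[ [\ell_1\ell_2\ell_3][P_1P_2P_3]=\ell_1(P_2)\ell_2(P_3)\ell_3(P_1)+\ell_2(P_1)\ell_3(P_2)\ell_1(P_3). \]
Hence $\tau_{ijl}=1$ if and only if $P_i,P_j,P_l$ are collinear. In particular, the class determines whether $\xi$ is spread.
\end{enumerate}
\end{rem}

\begin{thm}\label{thm.coset}
\begin{enumerate}
\item The map $\Phi_k:\mcX_k\to T_k$ is dominant for $k\le6$.
\item Let $k\ge7$, and let $A\subset T_k$ be a coset in which the classes of spread configurations are Zariski dense. Then $\dim A\le k+2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor.count}
For $b\ge3$, let $R(k,b)$ be the number of classes of spread configurations in $T_k[b]$, counted up to permutation of the indices.
\begin{enumerate}
\item For each fixed $k\ge7$, we have $R(k,b)=O(b^{k+2})$.
\item There is an absolute constant $c$ such that $R(k,b)\le b^c(cb)^k/k!$ whenever $k\le 3b$.
\end{enumerate}
\end{cor}

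\section{Proofs}

We begin by studying the addition of one flag to a configuration $\xi\in\mcX_n$, $n\ge3$. Let $\mcF_\xi$ be the open set of flags $\eta=(P,L)$ with $(\xi,\eta)\in\mcX_{n+1}$. Put
\[ f_i:=\frac{\ell(P_i)}{\ell_i(P)},\qquad u_\xi:=(f_1:\dots:f_n):\mcF_\xi\to(\CC^*)^n/\CC^*. \]
The target is identified with the fiber of $T_{n+1}\to T_n$ over $\Phi_n(\xi)$, in such a way that $u_\xi(\eta)=\Phi_{n+1}(\xi,\eta)$. We say that $\eta$ is \textit{isolated over $\xi$} if it is an isolated point of its fiber under $u_\xi$.

For an irreducible subvariety $W\subset\mcF_\xi$, let $\rho(W)$ be the rank of the subgroup of $\CC(W)^*/\CC^*$ generated by the $f_i/f_j$. This is the dimension of the smallest coset containing $u_\xi(W)$. Since $f_i$ alone vanishes along the divisor $\ell(P_i)=0$, we have
\begin{equation}\label{eq.full}
\rho(\mcF_\xi)=n-1.
\end{equation}

We equip the space $\CC^6$ of pairs $(P,\ell)$ with the symmetric form $\ell(P')+\ell'(P)$, so that flags are represented by isotropic vectors. The maximal isotropic subspaces form two families, and two of them belong to the same family exactly when their intersection has odd dimension. The subspaces $\{\ell=0\}$ and $\{P=0\}$ belong to different families. Thus a member of the first family contains a nonzero vector $(R,0)$, and its flags have concurrent lines. A member of the second contains a nonzero vector $(0,h)$, and its flags have collinear points.

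\begin{lem}\label{lem.fiber}
Let $(\xi,\eta)\in\mcX_{n+1}$.
\begin{enumerate}
\item If $n=3$ and the four points are not collinear, then the fiber of $u_\xi$ through $\eta$ has dimension at most $1$.
\item Suppose that no line contains $n$ of the $n+1$ points and that $\eta$ is not isolated over $\xi$. Then there is an invertible matrix $M$ such that, up to scalars, $P_i=M\ell_i$ for all $i$ and $P=M^T\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Rescale the $P_i$ so that $v=(P,\ell)$ is orthogonal to all $v_i=(P_i,\ell_i)$. Let $U$ be the orthogonal complement of the $v_i$, so $\dim U\le3$. The fiber is an open subset of the set of isotropic points of $\PP(U)$. If it has dimension $2$, then $U=U^\perp$ is maximal isotropic and contains $v$ and all $v_i$. This proves (i).

For (ii), suppose first that $v$ lies in an isotropic plane $\Pi\subset U$. Each $v_i$ lies in one of the two maximal isotropic subspaces containing $\Pi$, and these belong to different families. The one with concurrent lines contains $v$, hence at most one $v_i$. The other then gives $n$ collinear points, a contradiction. Therefore $\dim U=3$. The $v_i$ span the graph of a matrix $M$, and $U$ is the graph of $-M^T$. As the $P_i$ are not collinear, $M$ is invertible.
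\end{proof}

Note that four of the flags $\xi_i$ determine $M$ up to a scalar. For a given $M$, the flags with $P=M\ell$ or $P=M^T\ell$ lie on two curves, because an invertible matrix of size $3$ is not skew-symmetric.

\begin{lem}\label{lem.surface}
Let $\xi\in\mcX_n$, and let $W\subset\mcF_\xi$ be an irreducible surface.
\begin{enumerate}
\item Suppose that the point $P$ traces a curve on $W$. If this curve is a line containing exactly $\nu\ge2$ of the $P_i$, then $\rho(W)\ge n-\nu$. Otherwise $\rho(W)=n-1$.
\item Suppose that $P:W\to\PP^2$ is dominant and $n\ge5$. Then $\rho(W)\ge3$. If $n=6$ and $\rho(W)=3$, then $\xi$ lies in a fixed subvariety of dimension at most $13$.
\end{enumerate}
In particular, $\rho(W)\ge3$ if $\xi$ is spread.
\end{lem}

\begin{proof}
Let $K\subset\QQ^n$ be spanned by the integer vectors $(m_i)$ such that $\sum m_i=0$ and $\prod f_i^{m_i}$ is constant on $W$. Then $\rho(W)=n-1-\dim K$.

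(i) Fix a general point $P$ of the curve and let $L$ rotate about it. We see that the $m_i$ sum to zero over the points $P_i$ on any one line through $P$. Such a line contains two of the $P_i$ only if it is the curve itself. This gives (i).

(ii) Suppose that $\dim K\ge2$, and let $a_i\in K^*$ be the $i$th coordinate. Let $W'$ be the normalization of the closure of $W$ in $\mcF$. For each irreducible curve $E\subset W'$ we have
\begin{equation}\label{eq.order}
\sum_m\bigl(\ord_E\ell(P_m)-\ord_E\ell_m(P)\bigr)a_m=0.
\end{equation}
Take $i,j$ such that $a_i,a_j$ are linearly independent, and put $Q=L_i\cap L_j$. On a curve of $W'$ contracted to $Q$, only $\ell_i(P)$ and $\ell_j(P)$ would vanish, contrary to \eqref{eq.order}. So the fiber over $Q$ is finite and nonempty. Choose a point $w$ in it, with flag $(Q,L_w)$.

A component $E$ of $\{\ell_i(P)=0\}$ through $w$ maps onto $L_i$, so no other $\ell_m(P)$ vanishes on $E$. By \eqref{eq.order}, some $\ell(P_{i'})$ vanishes on $E$. The index $i'$ is unique, for otherwise $L$ would be constant on $E$, hence equal to $L_i$, and would contain two of the points. Thus $a_{i'}$ is a positive multiple of $a_i$. Define $j'$ in the same way. Then
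\begin{equation}\label{eq.inc}
L_i\cap L_j,\ P_{i'},\ P_{j'}\in L_w.
\end{equation}
If $i'=i$, then $L_w=L_i$ contains $P_{j'}$, which is impossible. Hence every ray containing a nonzero $a_i$ contains at least two of them. There are at least three such rays, since the $a_i$ span $K^*$ and sum to zero. So $n\ge6$.

It follows that $\rho(W)\ge3$ for $n=5$, and hence for all $n\ge5$. If $n=6$ and $\rho(W)=3$, the indices form three pairs $\{i,i'\}$, and \eqref{eq.inc} gives $L_i\cap L_j\in P_{i'}P_{j'}$ for $i,j$ in different pairs. Then the six points and $L_1$ determine all the lines, which leaves $13$ parameters.
\end{proof}

\begin{lem}\label{lem.curve}
For $\xi\in\mcX_6$ outside a countable union of subvarieties of dimension at most $16$, every irreducible curve $W\subset\mcF_\xi$ has $\rho(W)\ge2$.
\end{lem}

\begin{proof}
The conditions $P_i\in P_jP_l$ and $L_i\cap L_j\in P_lP_m$, with distinct indices, define irreducible hypersurfaces of the $18$-dimensional variety $\mcX_6$. We may assume that $\xi$ lies on at most one of them. Suppose that $\rho(W)\le1$. On the smooth projective model of $W$, there are a nonconstant function $w$ and integers $a_i$ such that $f_i/f_j$ is a constant multiple of $w^{a_i-a_j}$.

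We first show that three of the $a_i$ are equal. If not, order them as $a_1\ge\dots\ge a_6$. At a zero of $w$, choose nonvanishing local representatives $P,\ell$, and let $o_1\ge\dots\ge o_6$ be the orders of the $f_i$. At most two $o_i$ are zero. At most two are negative, since $o_i<0$ implies $P\in L_i$. Hence either $o_3>0$ or $o_2>0>o_5$. So either $P_1,P_2,P_3$ are collinear or $L_5\cap L_6\in P_1P_2$. At a pole of $w$ we find likewise that either $P_4,P_5,P_6$ are collinear or $L_1\cap L_2\in P_5P_6$. This puts $\xi$ on two of the hypersurfaces, a contradiction.

After renumbering and rescaling, we thus have $f_1=f_2=f_3$ on $W$. Define $M$ by $M\ell_i=P_i$ for $i\le3$. Then $M^T\ell=f_1P$, so we may take $P=M^T\ell$. With $a_1=a_2=a_3=0$ we obtain
\[ f_i=\frac{\ell(P_i)}{\ell(M\ell_i)}=c_iw^{a_i},\qquad c_i\in\CC^*. \]
The curve $W$ is birational to the curve $D$ traced by $\ell$ in the dual plane, and $\ell(M\ell)=0$ on $D$. There are three cases.

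\textit{Case 1: $D$ is the pencil of lines through a point $R$.} If $P$ is constant, then $P=R$, and $\rho(W)\le1$ means that the six points lie on two lines through $R$. This is excluded. Otherwise $P=L\cap h$ for a line $h\not\ni R$. Then $f_i$ has degree one, with zero $RP_i$ and pole $R(L_i\cap h)$, unless $P_i\in h$ or $R\in L_i$, in which case it is constant. At most one $L_i$ passes through $R$, and at most three $P_i$ lie on $h$. So at least two $f_i$ are nonconstant. All nonconstant $f_i$ have the same unordered pair of zero and pole. This pair, $R$ and $h$ depend on $6$ parameters. Given them, a flag with $f_i$ nonconstant has one parameter, and a flag with $f_i$ constant has two. The total is at most $6+2\cdot1+4\cdot2=16$.

\textit{Case 2: $D$ is not a pencil, and $M$ is skew-symmetric.} Then $M\ell=h\times\ell$ for a line $h$ containing $P_1,P_2,P_3$ and no other $P_i$. Hence $f_4,f_5,f_6$ are nonconstant. Two of their exponents, say $a_4$ and $a_5$, have the same sign. At a common zero of $f_4$ and $f_5$, the function $f_6$ has a zero or a pole. So the line $P_4P_5$ contains $P_6$ or $L_6\cap h$. Together with the collinearity of $P_1,P_2,P_3$, this has codimension $2$.

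\textit{Case 3: $D$ is the smooth conic $\ell(M\ell)=0$.} The flags $\xi_1,\xi_2,\xi_3$ and $M$ up to a scalar depend on $11$ parameters, and on $10$ if $M$ is singular. Fix them, and let $i\ge4$. A point of $\PP^2$ is determined by the divisor of degree $2$ which it cuts on $D$.
\begin{itemize}
\item If $\deg f_i=0$, then $P_i=M\ell_i$ as points and $\ell_i\in D$, so $\xi_i$ has at most one parameter.
\item If $\deg f_i=2$, then the divisor of $f_i$ determines $P_i$, and leaves at most one parameter for $\xi_i$.
\item If $\deg f_i=1$, then $P_i$ and $M\ell_i$ lie on a common line $s\in D$, so $\xi_i$ has at most two parameters. If $M$ is invertible, then $s$ and the divisor of $f_i$ determine $\xi_i$, so this divisor leaves at most one parameter.
\end{itemize}
Once one nonconstant $f_i$ is known, there are finitely many possibilities for the divisors of the others. If $M$ is invertible, or if no $f_i$ has degree one, the total is therefore at most $11+3+1+1=16$. Otherwise it is at most $10+2+2+2=16$.
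\end{proof}

\begin{lem}\label{lem.rigid}
Let $\xi\in\mcX_5$ be very general. Let $\Gamma\subset\mcF_\xi\times\mcF_\xi$ be a closed irreducible subvariety which dominates both factors. If $(u_\xi\times u_\xi)(\Gamma)$ lies in a coset of dimension at most $4$, then $\Gamma$ is the diagonal.
\end{lem}

\begin{proof}
For $u\in(\CC^*)^5$, consider the five linear equations $\ell(P_i)=u_i\ell_i(P)$ in $(P,\ell)$. Cramer's rule gives the solution
\[ P(u)=\sum_I\pm u_I[P_{I^c}]\,\ell_I^\times,\qquad \ell(u)=\sum_J\pm u_{J^c}[\ell_{J^c}]\,P_J^\times. \]
Here $I,J$ run over the pairs in $\{1,\dots,5\}$, $u_I=\prod_{i\in I}u_i$, and $\ell_I^\times,P_J^\times$ are the cross products of the two vectors indexed by the pair. If this solution is nonzero, it spans the solution space. Otherwise that space has dimension at least $2$. Hence the zero set $H\subset(\CC^*)^5/\CC^*$ of $\Delta(u):=\ell(u)(P(u))$ consists of the $u$ which admit a nonzero isotropic solution. Both entries of such a solution are nonzero, so it is a flag.

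For this flag, $\ell(P_i)$ and $\ell_i(P)$ vanish together, and they do so only if $P=P_i$ or $L=L_i$. This happens for at most one $i$, and accounts for a subset of $H$ of dimension at most $2$. As $H$ has pure dimension $3$, it is the closure of $u_\xi(\mcF_\xi)$, and is irreducible.

A generic linear function on exponents selects the two largest indices in $P(u)$ and the three largest in $\ell(u)$. So the vertices of the Newton polytope of $\Delta$ are the $30$ permutations $\nu$ of $(2,2,1,0,0)$. If $\nu$ equals $2$ on $I$ and $0$ on $J$, its coefficient is
\[ \kappa_\nu=\pm[P_{I^c}][\ell_{J^c}]\det(\ell_i(P_j))_{i\in I,\,j\in J}. \]
The last factor defines a divisor on which no other $\kappa_{\nu'}$ vanishes. Thus the numbers $\kappa_\nu$ are multiplicatively independent for very general vectors $P_i,\ell_i$. Each primitive vector $e_i-e_j$ is the difference of six disjoint pairs of vertices. In particular, $\Delta$ is not a monomial times a proper power, so it is a reduced equation of $H$. It follows that $(P(u),\ell(u))$ does not vanish identically on $H$, and that $u_\xi$ is birational onto $H$.

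Next let $\gamma$ be an automorphism of the torus composed with a translation, and suppose that $\gamma(H)=H$. We show that $\gamma$ is the identity. Since $\Delta\circ\gamma$ is a monomial multiple of $\Delta$, the map $\gamma$ induces a permutation $\pi$ of the vertices with $\kappa_{\pi(\nu)}=c_0c^\nu\kappa_\nu$, for some $c_0\in\CC^*$ and $c\in(\CC^*)^5$. If integers $n_\nu$ satisfy $\sum n_\nu=0$ and $\sum n_\nu\nu=0$, then $\prod\kappa_{\pi(\nu)}^{n_\nu}=\prod\kappa_\nu^{n_\nu}$, and so $n_{\pi(\nu)}=n_\nu$. Suppose that $\pi(\nu_0)\ne\nu_0$. The function equal to $1$ at $\nu_0$, to $-1$ at $\pi(\nu_0)$ and to $0$ at the other vertices is orthogonal to all such $(n_\nu)$. Hence it is the restriction of a nonconstant affine function. But such a function is nonconstant in some direction $e_i-e_j$, so it is nonzero at six vertices at least. Thus $\pi$ is the identity. The differences of vertices generate the character lattice, so $\gamma$ is the identity.

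In particular, no nontrivial translation preserves $H$. Hence the $N$th power map is birational on $H$, and the $(f_i/f_j)^N$ generate $\CC(\mcF)$ for every $N\ge1$. The group $\Lambda\subset\CC(\mcF)^*/\CC^*$ generated by the $f_i/f_j$ is saturated, as one sees from the orders along the divisors $\ell(P_i)=0$. By hypothesis, the two pull-backs of $\Lambda$ to $\Gamma$ are commensurable. So the two pull-backs of $\CC(\mcF)$ coincide, and then so do those of $\Lambda$. This means that $u_\xi(\eta')=\gamma(u_\xi(\eta))$ for $(\eta,\eta')\in\Gamma$, with $\gamma$ as above. Therefore $\eta'=\eta$.
\end{proof}

We can now prove Theorem~\ref{thm.coset}.

\begin{proof}[Proof of Theorem~\ref{thm.coset}]
(i) It suffices to treat $k=6$. Consider the configurations in which $P_1,P_2,P_3$ lie on one line, $P_4,P_5,P_6$ lie on another, and no point lies on both. They form an irreducible variety of dimension $16$, which is a union of fibers of $\Phi_6$ by Remark~\ref{rem.basic}. Take $\ell_i=z-a_ix-c_iy$, with $P_i=(0,1,c_i)$ for $i\le3$ and $P_j=(1,0,a_j)$ for $j\ge4$. Then $r$ equals $1$ within each triple, and
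\[ r_{ij}=(a_i-a_j)/(c_i-c_j)\qquad(i\le3<j). \]

These nine functions are algebraically independent, by the argument for the rigidity of $K_{3,3}$ (cf.\ \cite{br}). Indeed, put $p_i=(a_i,c_i,1)$. A linear relation among the $dr_{ij}$ gives numbers $\omega_{ij}$, not all zero, with $\sum_j\omega_{ij}p_j=\lambda_ip_i$ and $\sum_i\omega_{ij}p_i=\lambda_jp_j$ for suitable scalars $\lambda_i,\lambda_j$. Hence $\sum_{i\le3}\lambda_ip_i\otimes p_i=\sum_{j\ge4}\lambda_jp_j\otimes p_j$. Six general points do not lie on a conic, so all the $\lambda$'s vanish. Then all $\omega_{ij}$ vanish, a contradiction.

The class determines the nine functions up to a common factor. So our variety has an image of dimension $8$, and $\Phi_6$ has a fiber of dimension $8$. Thus $\dim\Phi_6(\mcX_6)\ge18-8=\dim T_6$.

(ii) Assume that $\dim A\ge k+3$. Choose an irreducible component $Y$ of $\Phi_k^{-1}(A)$ which dominates $A$ and whose general point is spread. It is invariant under $\PGL_3$. Let $\xi\in Y$ be very general.

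Write $[j]=\{1,\dots,j\}$. For $S\subset[k]$, let $\xi_S$ be the subconfiguration indexed by $S$, let $Y_S\subset\mcX_{|S|}$ be the closure of the projection of $Y$, and let $A_S$ be the projection of $A$. Put
\[ d(S):=\dim Y_S-8,\qquad g(S):=d(S)-\dim A_S. \]
For $|S|\ge4$ the group $\PGL_3$ acts freely, so $g(S)\ge0$. For $j\notin S$, the component through $\xi_j$ of the fiber of $Y_{S\cup j}\to Y_S$ over $\xi_S$ is a variety $W\subset\mcF_{\xi_S}$ of dimension $\delta=d(S\cup j)-d(S)$. The fibers of $A_{S\cup j}\to A_S$ are finite unions of cosets. Therefore
\begin{equation}\label{eq.step}
\rho(W)\le\dim A_{S\cup j}-\dim A_S=\delta+g(S)-g(S\cup j).
\end{equation}
The inequality holds equally for any other irreducible subvariety of the fiber. If $\xi_j$ is isolated over $\xi_S$, then $\rho(W)\ge\delta$, and so $g(S\cup j)\le g(S)$.

\begin{claim}\label{cl.order}
The flags can be numbered so that $\xi_{[6]}$ is spread, $g([6])\le1$ and $d([7])\ge10$.
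\end{claim}

\begin{proof}
Suppose first that some line $h$ contains three of the points, and choose $h$ to contain as many as possible. Take $P_4,P_5,P_6$ off $h$ and $P_1,P_2,P_3$ on $h$, avoiding the line $P_4P_5$ if $h$ contains four points or more. Then $\xi_{[6]}$ is spread, and no invertible $M$ sends $\ell_1,\ell_2,\ell_3$ to $P_1,P_2,P_3$.

Suppose next that no three points are collinear, and let $M$ be the matrix determined by the first four flags. If all other flags satisfied $P=M\ell$ or $P=M^T\ell$, we would have $d([k])\le4+(k-4)$. So we can choose $\xi_5$ to satisfy neither relation.

In both cases, Lemma~\ref{lem.fiber}~(ii) shows that $\xi_j$ is isolated over $\xi_{[j-1]}$ for $j\ge5$, in whatever order we take $\xi_7,\dots,\xi_k$. The fibers of $\Phi_3$ have dimension $8$, so $g([4])\le1$ by Lemma~\ref{lem.fiber}~(i). Hence $1\ge g([4])\ge g([5])\ge\dots\ge0$.

Choose the seventh flag so as to maximize $d([7])$, and put $\delta_j=d([j])-d([j-1])$. Then $\delta_j\le\delta_7$ for $j\ge7$. By \eqref{eq.full} and \eqref{eq.step}, we have $\delta_7\le2$. If $\delta_j=2$ with $j\ge7$, then Lemma~\ref{lem.surface} and \eqref{eq.step} give $g([j])<g([j-1])$, and this can happen only once. So $\delta_j\le1$ for $j\ge8$, and $d([7])\ge d([k])-(k-7)\ge10$.
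\end{proof}

In the next two claims $S\subset[7]$ has six elements, and $W$ and $\delta$ refer to the remaining flag of $\xi_{[7]}$.

\begin{claim}\label{cl.nine}
If $d(S)\ge9$, then $d(S)=d([7])=10$.
\end{claim}

\begin{proof}
We first show that $g(S)=0$. If $d(S)=10$, this follows from (i). If $d(S)=9$, then $Y_S$ is a hypersurface of $\mcX_6$, so one of its six projections to $\mcX_5$ is dominant. Now (i), Lemma~\ref{lem.surface} and \eqref{eq.step} give $\dim A_S\ge6+3$.

Thus $\rho(W)\le\delta$. Since $Y_S$ has codimension at most one, $\xi_S$ is spread and Lemma~\ref{lem.curve} applies to it. The values $\delta=1,2,3$ are excluded by Lemma~\ref{lem.curve}, Lemma~\ref{lem.surface} and \eqref{eq.full}, respectively. Hence $10\le d([7])=d(S)\le10$.
\end{proof}

\begin{claim}\label{cl.eight}
If $g(S)\le1$, then $d(S)\ge9$.
\end{claim}

\begin{proof}
Otherwise $\delta\ge2$ and $\rho(W)\le\delta+1$. By \eqref{eq.full} we get $\delta=2$, $d(S)=8$ and $d([7])=10$. As $\dim Y_S=16>13$, Lemma~\ref{lem.surface} shows that four of the seven points lie on a line $h$. Call them $P_1,\dots,P_4$ for the rest of this proof. The other three are off $h$, because $\xi_{[7]}$ is spread.

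For $i\le4$, the set $[7]\setminus i$ contains three collinear points, so $d([7]\setminus i)\ne10$. By Claim~\ref{cl.nine}, $d([7]\setminus i)\le8$. Hence $\xi_i$ can be replaced by a general flag with point on $h$ without leaving $Y_{[7]}$. Add $\xi_1,\dots,\xi_4$ in turn to $\xi_5,\xi_6,\xi_7$, and apply \eqref{eq.step} and Lemma~\ref{lem.surface}~(i) to the surface $\{P\in h\}$. We obtain $\dim A_{[7]}\ge2+3+3+3>d([7])$, a contradiction.
\end{proof}

The three claims give $d([6])=d([7])=10$. In particular, $\xi_{[5]}$ is very general in $\mcX_5$, and $g([5])=1$. By Lemma~\ref{lem.fiber}, $\xi_7$ is isolated over $\xi_{[5]}$. So $g([5]\cup7)\le1$, and Claims~\ref{cl.nine} and \ref{cl.eight} give $d([5]\cup7)=10$. Let $\Gamma$ be the closure of the component through $(\xi_6,\xi_7)$ of the fiber of $Y_{[7]}\to\mcX_5$. It dominates both factors, and its image lies in a coset of dimension $\dim A_{[7]}-6\le4$. Lemma~\ref{lem.rigid} yields $\xi_6=\xi_7$, which is absurd.
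\end{proof}

For the corollary we use two known results. By Laurent's theorem \cite{laurent}, the Zariski closure of any set of torsion points in a torus is a finite union of cosets. By the B\'ezout inequality \cite{heintz}, if a subset of $\CC^N$ is defined by equations of degree at most $2$, then the degrees of its irreducible components add up to at most $2^N$. Note also that a coset of dimension $m$ contains at most $b^m$ points of order dividing $b$.

\begin{proof}[Proof of Corollary~\ref{cor.count}]
(i) Apply Laurent's theorem to the set of all torsion classes of spread configurations. Each of the resulting cosets has dimension at most $k+2$ by Theorem~\ref{thm.coset}.

(ii) For $\xi\in\mcX_s$, let $\varphi(\xi)$ be the local dimension at $\xi$ of the fiber of $\Phi_s$. If $\eta$ is isolated over $\xi$, then $\varphi(\xi,\eta)\le\varphi(\xi)$. Let $E_s\subset\mcX_{s+1}$ be the set of $(\xi,\eta)$ such that $\xi$ is spread, $\eta$ is isolated over $\xi$, and $\varphi(\xi,\eta)=\varphi(\xi)$. It is constructible, by semicontinuity of the fiber dimension.

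\begin{claim}\label{cl.linear}
There is a constant $c_s$ such that, for all $b$, at most $c_sb$ points of $\Phi_{s+1}(E_s)\cap T_{s+1}[b]$ lie over any given point of $T_s$.
\end{claim}

\begin{proof}
The closure of the torsion points of $\Phi_{s+1}(E_s)$ is a finite union of cosets $A$, and $\Phi_{s+1}(E_s)$ contains a dense open subset of each. It suffices to show that the fibers of each $A\to T_s$ have dimension at most one. If not, $\Phi_{s+1}(E_s)$ contains a dense open subset of a two-dimensional coset $A_0$ lying over a single point $q\in T_s$.

For $a$ in this subset, choose $(\xi,\eta)\in E_s$ of class $a$. By the definition of $E_s$, a component of $\Phi_{s+1}^{-1}(a)$ of maximal dimension through $(\xi,\eta)$ dominates a component of $\Phi_s^{-1}(q)$. One component $V$ of $\Phi_s^{-1}(q)$ occurs in this way for a dense set of $a$. Hence the constructible set $\{(\xi,a)\mid a\in u_\xi(\mcF_\xi)\}$ is dense in $V\times A_0$. For general $\xi\in V$, some component $W$ of $u_\xi^{-1}(A_0)$ therefore has $\dim W\ge2$ and $\rho(W)=2$. Since $\xi$ is spread, this contradicts Lemma~\ref{lem.surface} or \eqref{eq.full}.
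\end{proof}

\begin{claim}\label{cl.base}
Let $\xi\in\mcX_k$ be spread, with class different from the one given by $r_{ij}=-1$ for all $i\neq j$. Then there is a set $S$ with $s=|S|\le56$ such that $(\xi_S,\xi_j)\in E_s$ for all $j\notin S$.
\end{claim}

\begin{proof}
Take five of the points. At most two lines contain three of them. Adding three points off each such line gives a spread subconfiguration with at most $11$ flags.

If no invertible $M$ satisfies $P_i=M\ell_i$ up to scalars for all $i\le k$, we add one flag so that the same is true of the subconfiguration. If such an $M$ exists, it is not symmetric by our assumption on the class, so $M^T$ is not proportional to $M$. Then at most three flags of $\xi$ also satisfy $P=M^T\ell$, and we add those. We obtain a set $S_0$ with $|S_0|\le14$. By Lemma~\ref{lem.fiber}, $\xi_j$ is isolated over $\xi_S$ whenever $S\supset S_0$ and $j\notin S$.

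Starting from $S_0$, keep adding a flag which lowers $\varphi$ as long as there is one. Since $\varphi(\xi_{S_0})\le42$, this stops after at most $42$ steps.
\end{proof}

We now count the classes in $T_k[b]$ of configurations $\xi$ as in Claim~\ref{cl.base}. Renumber so that $S=[s]$, and normalize $r_{1j}=1$, so that all $r_{ij}$ lie in $\mu_b$. There are $b^{O(1)}$ choices for $s$ and the entries with $i,j\le s$. By Claim~\ref{cl.linear}, each column $(r_{ij})_{i\le s}$ with $j>s$ then has at most $c'b$ possible values, where $c'$ is an absolute integer constant. Up to the order of the columns, this gives at most $\binom{c'b+k}{k}\le((c'+3)b)^k/k!$ choices.

Fix all these entries. The equations
\[ \ell_j(P_j)=0,\qquad \ell_i(P_j)+r_{ij}\ell_j(P_i)=0\quad(i\le s,\ j\ne i) \]
define a subset of $\CC^{6k}$. Let $V_0$ be a component through a point $v$ representing $\xi$. Every $\xi_j$ with $j>s$ is isolated over $\xi_S$, so the classes of the configurations in $V_0$ form a set of dimension at most $3s$. If some function $-\ell_i(P_j)/\ell_j(P_i)$ is nonconstant on $V_0$, intersect $V_0$ with the quadric which fixes its value $r_{ij}\in\mu_b$, and take a component $V_1$ through $v$. This lowers the dimension of the set of classes. After at most $3s$ such steps we reach a variety on which the class is constant.

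At each step there are at most $k^2b/2$ possible quadrics, and each at most doubles the degree. By the B\'ezout inequality, at most $2^{6k}(3s+1)(k^2b)^{3s}$ classes arise. Multiplying the bounds and using $k\le3b$ gives (ii).
\end{proof}

\section{$k$-Artal arrangements of degree $b$}

We now apply these results to the curves introduced in \cite{shirane}.

\begin{defin}
Let $b,k\ge3$. A \textit{$k$-Artal arrangement of degree $b$} is a curve $B+L_1+\dots+L_k$, where $B$ is smooth of degree $b$, the $L_i$ are distinct lines of which no three are concurrent, and each $L_i$ meets $B$ in a single point $P_i$. Its \textit{class} is that of the configuration of flags $(P_i,L_i)$. We denote by $Z(k,b)$ the number of embedded topologies of these curves.
\end{defin}

Each $P_i$ contributes $b-2$ to the intersection number $3b(b-2)$ of $B$ with its Hessian, so $k\le3b$. For a matrix $r$ representing a point of $T_k$, let $V(r)\subset\CC^{6k}$ be the set of vectors which represent a configuration and satisfy $\ell_i(P_j)+r_{ij}\ell_j(P_i)=0$ for all $i\ne j$. It has at most $64^k$ irreducible components, by the B\'ezout inequality.

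The next proposition carries over to $k$ lines the arguments known for three (see \cite{graph} and \cite[Section~2]{acm}).

\begin{prop}\label{prop.top}
\begin{enumerate}
\item The class of a $k$-Artal arrangement of degree $b$ lies in $T_k[b]$. Up to inversion and permutation of the indices, it depends only on the embedded topology.
\item If $k\le b$, every configuration with class in $T_k[b]$ comes from a $k$-Artal arrangement of degree $b$.
\item Let $r$ have entries in $\mu_b$. The number of embedded topologies of arrangements of class $[r]$ is at most the number of irreducible components of $V(r)$.
\end{enumerate}
\end{prop}

\begin{proof}
Given a configuration, define a linear form $s_i$ on $\ker\ell_i\subset\CC^3$ by $X\times P_i=s_i(X)\ell_i$. It vanishes at $P_i$. At $Q=\ell_i\times\ell_j$ we have $s_i(Q)=-\ell_j(P_i)$ and $s_j(Q)=\ell_i(P_j)$, so
\begin{equation}\label{eq.glue}
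s_j(Q)=r_{ij}s_i(Q).
\end{equation}

(i) Let $F=0$ define $B$, and rescale the $P_i$ so that $F=s_i^b$ on $\ker\ell_i$. Then $r_{ij}^b=1$ by \eqref{eq.glue}. The surface $\{F=1\}\subset\CC^3$ is a $\mu_b$-cover of $\PP^2\setminus B$. Over the contractible set $L_i\setminus B$, its sheets are $\{s_i=\zeta\}$ with $\zeta\in\mu_b$. By \eqref{eq.glue}, the monodromy along the triangle in $(L_i\cup L_j\cup L_l)\setminus B$ is $\tau_{ijl}$.

A homeomorphism of pairs matches the components of positive genus and permutes the lines. On $\mathrm H_1(\PP^2\setminus B)\cong\ZZ/b\ZZ$ it sends a meridian to a meridian or its inverse. Hence, after renumbering, it preserves all the $\tau_{ijl}$ or inverts all of them.

(ii) Choose vectors with $r_{ij}\in\mu_b$. By \eqref{eq.glue}, the $s_i^b$ glue to a section of $\mathcal O(b)$ on the nodal curve $\bigcup L_i$. Since $\mathrm H^1(\PP^2,\mathcal O(b-k))=0$, it extends to a form $F$ of degree $b$. If $k\le b$, the linear system spanned by $F$ and the multiples of $\ell_1\cdots\ell_k$ has only the $P_i$ as base points, and has a member which is smooth at all of them. Its general member is smooth by Bertini's theorem.

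(iii) For any $k$, the extensions $F$ above form an affine bundle over $V(r)$, and by \eqref{eq.glue} every arrangement of class $[r]$ arises from it. Over an irreducible component of $V(r)$, the smooth curves form a Zariski open subset of an irreducible variety. This gives a connected equisingular family of arrangements, along which the embedded topology is constant (see \cite{act}).
\end{proof}

In these terms, the connected number of $\sum L_i$ for the cyclic cover of degree $b$ branched at $B$ is the index in $\mu_b$ of the subgroup generated by the $\tau_{ijl}$.

We next construct the arrangements which give the main term.

\begin{prop}\label{prop.perm}
Let $\sigma$ be a permutation of $\mu_b$ with at most one fixed point. Put
\[ \ell_\alpha:=z-\frac{x}{t-\alpha}-\frac{y}{t-\sigma(\alpha)}\quad(\alpha\in\mu_b),\qquad F_t:=z^b+(t^b-1)\prod_{\alpha\in\mu_b}\ell_\alpha. \]
For all but finitely many $t\in\CC$, the curve $F_t\cdot xy\prod_\alpha\ell_\alpha=0$ is a $(b+2)$-Artal arrangement of degree $b$.
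\end{prop}

\begin{proof}
The form $F_t$ restricts to $z^b$ on $\ell_\alpha=0$, to $(tz-x)^b$ on $y=0$, and to $(tz-y)^b$ on $x=0$. So each line meets $F_t=0$ in one point.

Clearly no three of the lines meet on $xy=0$. Suppose that three lines $\ell_\alpha=0$ meet at a point with $xy\ne0$. The equation $x/(t-\alpha)+y/(t-\beta)=z$ then defines a M\"obius transformation $\alpha\mapsto\beta$ which fixes $t$ and agrees with $\sigma$ at three points. It is determined by these three points, and it is not the identity. This leaves finitely many $t$.

It remains to find one $t$ for which $F_t=0$ is smooth. Choose $\alpha_0$ with $\sigma(\alpha_0)\ne\alpha_0$, and put $t=\alpha_0+\epsilon$. Two of the forms $\ell_\alpha$ have a pole at $\epsilon=0$. Multiply these two by $\epsilon$, leave the others unchanged, and call the resulting forms $m_\alpha$. The curve becomes
\[ G:=\prod_\alpha m_\alpha+\frac{\epsilon^2}{t^b-1}\,z^b=0, \]
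where the coefficient of $z^b$ has a simple zero at $\epsilon=0$.

At $\epsilon=0$, the lines $m_\alpha=0$ meet $z=0$ in $b$ distinct points. Indeed, two of them are $x=0$ and $y=0$. Each of the others meets $z=0$ at $(-w:1:0)$, where $w=(\alpha_0-\alpha)/(\alpha_0-\sigma(\alpha))\in\CC^*$. The number $w$ determines $\omega:=\sigma(\alpha)/\alpha=\bar w/w$. If $\omega\ne1$, then $w=(\alpha_0-\alpha)/(\alpha_0-\omega\alpha)$ determines $\alpha$, and $\omega=1$ holds for at most one $\alpha$.

Thus, at a singular point of the fiber $\epsilon=0$, at least two $m_\alpha$ vanish and $z\ne0$. Hence $\partial G/\partial\epsilon\ne0$ there. The surface $G=0$ is therefore smooth near this fiber, and a general nearby fiber is smooth by Sard's theorem.
\end{proof}

Let $\mcM(b,n)$ be the set of subsets $\{(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n)\}$ of $\mu_b^2$ such that the $\alpha_i$ are distinct, the $\beta_i$ are distinct, and $\alpha_i=\beta_i$ for at most one $i$. Let $G_b$ be the group of order $4b$ generated by the maps sending $(\alpha,\beta)$ to $(\beta,\alpha)$, to $(\alpha^{-1},\beta^{-1})$, and to $(\zeta\alpha,\zeta\beta)$ for $\zeta\in\mu_b$. For $k\ge6$, we call an arrangement \textit{principal} if some line contains exactly $k-2$ of the points $P_i$. This line is unique. By Remark~\ref{rem.basic} and Proposition~\ref{prop.top}, being principal depends only on the embedded topology.

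\begin{prop}\label{prop.class}
Let $6\le k\le b+2$ and $n=k-2$. There is an injective map from the set of embedded topologies of principal $k$-Artal arrangements of degree $b$ to $\mcM(b,n)/G_b$. It is bijective if $n\ne b-1$. If $n=b-1$, its image contains the orbits of all subsets whose missing first and second coordinates are different.
\end{prop}

\begin{proof}
Let $P_1,\dots,P_n$ be the collinear points. The class has a representative with entries in $\mu_b$ such that $r_{ij}=1$ for $i,j\le n$ and $r_{k-1,k}=1$. Put $\alpha_i=r_{i,k-1}$ and $\beta_i=r_{ik}$. These are unique up to a common factor in $\mu_b$. We have
\[ \tau_{i,j,k-1}=\alpha_j/\alpha_i,\qquad\tau_{ijk}=\beta_j/\beta_i,\qquad\tau_{i,k-1,k}=\alpha_i/\beta_i. \]
By Remark~\ref{rem.basic}, the pairs $(\alpha_i,\beta_i)$ form an element of $\mcM(b,n)$. Its $G_b$-orbit is equivalent to the class up to inversion and permutation, so the map is well defined.

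For injectivity it suffices, by Proposition~\ref{prop.top}~(iii), to show that $V(r)$ is irreducible, since complex conjugation inverts the class. On $V(r)$, the vectors $(P_i,\ell_i)$ with $i\le n$ span an isotropic subspace. It is the graph of a skew-symmetric matrix, so $P_i=h\times\ell_i$ for a unique $h$. The remaining equations for $\ell_i$ say that it vanishes at
\[ P_{k-1}+\alpha_i\,\ell_{k-1}\times h\quad\text{and}\quad P_k+\beta_i\,\ell_k\times h. \]
These vectors are nonzero because $P_{k-1},P_k\notin h$. They are points of $L_{k-1}$ and $L_k$, and they are distinct because no three lines are concurrent. Hence they determine $L_i$. Thus $V(r)$ is a $(\CC^*)^n$-bundle over an open subset of the irreducible variety of tuples $(h,P_{k-1},\ell_{k-1},P_k,\ell_k)$ representing a line and two flags with $r_{k-1,k}=1$.

In Proposition~\ref{prop.perm}, take $P_\alpha=(0,0,1)\times\ell_\alpha$, together with
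\[ (P_{k-1},\ell_{k-1})=((t,0,1),-y),\qquad(P_k,\ell_k)=((0,t,1),x). \]
This gives $r_{\alpha\alpha'}=r_{k-1,k}=1$, $r_{\alpha,k-1}=\alpha$ and $r_{\alpha k}=\sigma(\alpha)$. Omitting some of the lines $\ell_\alpha=0$, we realize every $n$-element subset of the graph of $\sigma$. Finally, between two finite sets of the same size at least $2$ there is a bijection without fixed points. So each subset in the statement lies in the graph of a permutation with at most one fixed point.
\end{proof}

For $b\geq4$, at least two thirds of the permutations of $\mu_b$ have at most one fixed point. Hence Proposition~\ref{prop.class} already gives $Z(b+2,b)\ge(b-1)!/6$. We now come to the main result. The notation $f\asymp g$ means that $f/g$ lies between two positive constants for large $b$.

\begin{thm}\label{thm.main}
The following hold as $b\to\infty$.
\begin{enumerate}
\item For each fixed $k$,
\[ Z(k,b)\asymp\begin{cases}b^{(k-1)(k-2)/2}&\text{if }3\le k\le6,\\ b^{2k-5}&\text{if }k\ge7.\end{cases} \]
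\item Uniformly for $8\le k\le b+2$, with $n=k-2$,
\[ Z(k,b)\sim\Bigl(1+\frac nb\Bigr)e^{-n/b}\,\frac{n!}{4b}\binom bn^2. \]
\item There is an absolute constant $c$ such that $Z(k,b)\le c^b$ for all $k\ge b+3$.
\item The largest $N$ for which there is a Zariski $N$-plet of $k$-Artal arrangements of degree $b$, for some $k$, satisfies
\[ N\sim\frac{b!\,e^{2\sqrt b}}{4\pi(eb)^{3/2}}. \]
\end{enumerate}
\end{thm}

\begin{proof}
Let $k\le6$. By Theorem~\ref{thm.coset}~(i), the image of $\Phi_k$ contains the complement of a fixed hypersurface. Hence it contains all of $T_k[b]$ except for a proportion $O(1/b)$. Proposition~\ref{prop.top} gives (i) in this case.

Now let $7\le k\le b+2$. We first count the principal arrangements. There are $N_n:=n!\binom bn^2$ subsets of $\mu_b^2$ of size $n$ with distinct first coordinates and distinct second coordinates. For a random such subset, the expected number of $m$-element sets of diagonal pairs is
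\[ S_m=\frac1{m!}\cdot\frac{n(n-1)\cdots(n-m+1)}{b(b-1)\cdots(b-m+1)} \]
for $m\le n$, and $S_m=0$ otherwise. We have $S_m\le1/m!$, and $S_m=(n/b)^m/m!+O(1/b)$ for each fixed $m$. By inclusion and exclusion,
\[ |\mcM(b,n)|/N_n=\sum_{m\ge0}(-1)^m(1-m)S_m=(1+n/b)e^{-n/b}+o(1), \]
uniformly in $n$. The main term lies between $2/e$ and $1$. For $n=b-1$, the subsets not covered by Proposition~\ref{prop.class} number at most $N_n/b$, and they form a $G_b$-invariant set.

A nontrivial element of $G_b$ fixes at most $b$ points of $\mu_b^2$. Putting $\theta=\sqrt n/b$, we see that the number of $n$-element subsets which it preserves is at most
\[ \theta^{-n}(1+\theta)^b(1+\theta^2)^{b^2/2}\le(5b/\sqrt n)^n. \]
On the other hand, $b!/(b-n)!\ge(b/e)^n$ gives
\begin{equation}\label{eq.lower}
N_n\ge(b/e)^{2n}/n!.
\end{equation}
The quotient of the two bounds is at most $(5e^2/\sqrt b)^n=o(1/b)$. By Burnside's lemma and Proposition~\ref{prop.class}, the number of embedded topologies of principal arrangements is, uniformly for $7\le k\le b+2$,
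\begin{equation}\label{eq.main}
(1+o(1))(1+n/b)e^{-n/b}N_n/(4b).
\end{equation}
For fixed $k$ this has order $b^{2n-1}=b^{2k-5}$.

Any other arrangement is spread or has at least $k-1$ collinear points. If all its points are collinear, its class is trivial. If exactly $k-1$ are, its class is determined up to permutation by a set of $k-1$ elements of $\mu_b$. By Proposition~\ref{prop.top}~(iii), the other arrangements have at most
\begin{equation}\label{eq.error}
64^k\left(1+\binom b{k-1}+R(k,b)\right)
\end{equation}
embedded topologies. For fixed $k\ge7$ this is $O(b^{k+2})$ by Corollary~\ref{cor.count}~(i). We have $k+2\le2k-5$, with strict inequality for $k\ge8$. This completes (i), and proves (ii) for bounded $k$.

By Corollary~\ref{cor.count}~(ii), the quantity \eqref{eq.error} is at most $b^c(cb)^k/k!$ for an absolute constant $c$. By \eqref{eq.lower}, its ratio to \eqref{eq.main} is $O\bigl(b^{c+5}(ce^2/b)^k\bigr)$. This tends to zero uniformly for $k\ge c+6$, which completes (ii).

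If $k\ge b+3$, every arrangement is spread, since a line meets $B$ in at most $b$ points. Hence $Z(k,b)\le b^c(cb)^k/k!\le b^ce^{cb}$, and (iii) follows.

For (iv), put $j=b-n$, so that $N_n=b!\binom bj/j!$. The ratio $N_{n-1}/N_n$ equals $(b-j)/(j+1)^2$. Thus $N_n$ is largest at $j=\sqrt b+O(1)$, where Stirling's formula gives
\[ N_n\sim b!\,\frac{e^{2\sqrt b-1/2}}{2\pi\sqrt b}. \]
The ratio is at most $1/4$ for $j\ge2\sqrt b$. So the expression in (ii) attains its maximum at some $j=O(\sqrt b)$, and in that range $(1+n/b)e^{-n/b}\to2/e$. This maximum is asymptotic to $b!\,e^{2\sqrt b}/(4\pi(eb)^{3/2})$. By (i) and (iii), the values of $Z(k,b)$ with $k\le7$ or $k\ge b+3$ are smaller.
\end{proof}

\end{document}
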